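\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand{\Afra}{\mathfrak{A}}
\newcommand{\Bfra}{\mathfrak{B}}
\newcommand{\Kfra}{\mathfrak{K}}
\newcommand{\Pfra}{\mathfrak{P}}
\newcommand{\ofra}{\mathfrak{o}}
\newcommand{\pfra}{\mathfrak{p}}
\newcommand{\gfra}{\mathfrak{g}}
\newcommand{\mfra}{\mathfrak{m}}
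\newcommand{\nfra}{\mathfrak{n}}
\newcommand{\Bscr}{\mathscr{B}}
\newcommand{\Cscr}{\mathscr{C}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[A short comparison of types]{A short proof of the comparison between S\'echerre's and Yu's types for $\mathrm{GL}_N$ and its inner forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an inner form of $\GL_N$ over a non-archimedean local field of odd residual characteristic. Mayeux and Yamamoto proved that tame maximal simple types and Yu data give the same inducing subgroups and representations for $G$. We give a short proof of their theorem. It rests on an elementary formula: the critical exponent of a tame element is the largest valuation of a difference of two distinct conjugates.
\end{abstract}

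\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field of odd residual characteristic $p$. Type theory describes supercuspidal representations of reductive groups over $F$ by induction from open subgroups that are compact modulo the center. For $\GL_N$, Bushnell and Kutzko \cite{BK} obtained all supercuspidal representations in this way from their maximal simple types. S\'echerre \cite{S1,S2,S3} and S\'echerre--Stevens \cite{SS} did the same for the inner forms of $\GL_N$. Yu \cite{Yu}, building on work of Adler \cite{Ad}, gave another construction, which applies to all tamely ramified groups. Mayeux and Yamamoto \cite{MY} proved that the two constructions agree where both apply. The purpose of this paper is to give a simpler proof of that result.

Fix a central division $F$-algebra $D$ of finite dimension, and put $A=\M_m(D)$ and $G=A^\times$. A Yu datum $\Psi$ of $G$ determines open subgroups ${}^\circ K^d(\Psi)\subset K^d(\Psi)$ and a representation $\rho_d(\Psi)$ of $K^d(\Psi)$; see \S\ref{sec:Yu}. The following four statements are the main results of \cite{MY}.

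\begin{thm}\label{main1}
Let $\pi\cong\cInd_{\tilde J}^G\Lambda$ be an essentially tame supercuspidal representation, where $(\tilde J,\Lambda)$ is a maximal extension of a maximal simple type $(J,\lambda)$. Then some Yu datum $\Psi$ of $G$ satisfies
\begin{equation}\label{eq:main}
J={}^\circ K^d(\Psi),\qquad \tilde J\subset K^d(\Psi),\qquad
\rho_d(\Psi)\cong\cInd_{\tilde J}^{K^d(\Psi)}\Lambda .
\end{equation}
\end{thm}

\begin{thm}\label{main2}
For every Yu datum $\Psi$ of $G$, the relations \eqref{eq:main} hold for some tame maximal simple type $(J,\lambda)$ and some maximal extension $(\tilde J,\Lambda)$ of it.
\end{thm}

\begin{cor}\label{main3}
A supercuspidal representation of $G$ is essentially tame if and only if it arises from Yu's construction.
\end{cor}

\begin{thm}\label{main4}
If $D=F$, then $\tilde J=K^d(\Psi)$ and $\Lambda\cong\rho_d(\Psi)$ in Theorems \ref{main1} and \ref{main2}.
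\end{thm}

The main difficulty is arithmetic. Simple types are built by recursion on the critical exponent of an element $\beta$, which is defined by commutators. Yu's genericity is instead a condition on differences of Galois conjugates. In \cite[\S\S4, 7, 11]{MY} the two are linked through minimal elements. That route uses tame corestriction, $(W,E)$-decompositions, the refinement theorems for strata in \cite[\S2]{BK}, an approximation theorem of Bushnell--Henniart \cite[3.1]{BH}, and Howe's standard representatives.

We need none of these tools. For tame $\beta\notin F$, Dedekind's lemma on independence of characters shows that the normalized critical exponent is
\[
k(\beta)=\max\{\ord(\sigma\beta-\beta)\mid \sigma\in\Gal(\bar F/F),\ \sigma\beta\neq\beta\}.
\]
It follows at once that a sum of generic elements is simple, with its tails as successive approximations. Conversely, weighted averages of the conjugates of $\beta$ decompose it as such a sum.

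The rest of the proof is also shorter. A congruence for the reduced norm replaces the analysis of characters in \cite[\S7.4]{MY}. One integral over a unipotent radical, together with Clifford theory, replaces \cite[\S8]{MY}. Finally, each comparison is proved as an equality of two sets, so that one argument serves for both directions.

The paper is arranged as follows. In \S\S\ref{sec:Sech}--\ref{sec:Yu} we recall the two constructions. The formula for $k(\beta)$ and its consequences are in \S\ref{sec:strata}. In \S\S\ref{sec:Levi}--\ref{sec:zero} we translate Yu's conditions on subgroups, on characters and on the depth-zero part. We compare the groups and characters in \S\ref{sec:factor}, and prove the theorems in \S\ref{sec:types}.

\begin{rem}
No result of \cite{MY} is used below. However, the dictionary between the two kinds of data, the factorization of simple characters in \S\ref{sec:factor} and the dimension count in \S\ref{sec:types} are ideas of that paper. Generic elements and factorizations go back to Howe \cite{Ho}. For $\GL_N$, Yu's construction is compared with Howe's in \cite[\S3.5]{HM}, and with that of Bushnell--Henniart in \cite{OT}.

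The maximum displayed above is Krasner's constant. Its role in approximation over tame fields is known in valuation theory \cite{Kh}, and the formula for $k(\beta)$ may be known to specialists. Averaging against an element of trace one is a classical device, used for instance by Tate \cite{Ta}. The way we extract a tower of fields from $\beta$ is an additive analogue of Kaletha's Howe factorization \cite{Ka}.
\end{rem}

\noindent\textbf{Notation.}
Representations and characters are smooth and complex. We write $\ofra_E$, $\pfra_E$ and $k_E$ for the ring of integers, the maximal ideal and the residue field of a local field or division algebra $E$. Let $\bar F$ be a separable closure of $F$, and let $\Gamma=\Gal(\bar F/F)$. The valuation $\ord$ on algebraic extensions of $F$ is normalized by $\ord F^\times=\Z$. A \emph{tame} field is a finite tamely ramified extension of $F$. We embed it in $\bar F$ when we apply $\Gamma$ to it.

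We fix a character $\psi$ of $F$ which is trivial on $\pfra_F$ but not on $\ofra_F$. We put $\Trd=\Trd_{A/F}$ and $\psi_c(1+y)=\psi(\Trd(cy))$ for $c,y\in A$. An algebraic group and its group of $F$-points are denoted by the same letter.

If $B$ is a central simple algebra over a finite extension $E$ of $F$, the characters of $B^\times$ are the $\phi\circ\Nrd_{B/E}$, where $\phi$ is a character of $E^\times$ \cite{NM}. As $\C^\times$ is divisible, a character of an open subgroup of $B^\times$ therefore factors through $\Nrd_{B/E}$ if and only if it extends to $B^\times$.

\section{S\'echerre's simple types}\label{sec:Sech}

This section recalls definitions and basic facts, with filtrations indexed by real numbers.

\subsection{Hereditary orders}

Let $\Afra$ be a hereditary $\ofra_F$-order in $A$ with radical $\Pfra$. We put $\U^1(\Afra)=1+\Pfra$. The normalizer $\Kfra(\Afra)$ of $\Afra$ in $G$ satisfies $\Kfra(\Afra)/\Afra^\times\cong\Z$. Define $e$ by $\pfra_F\Afra=\Pfra^e$, and put
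\[
A_t=\Pfra^{\lceil et\rceil},\qquad A_{t+}=\Pfra^{\lfloor et\rfloor+1}\qquad(t\in\R).
\]
Then $\Trd(A_0)=\ofra_F$ and $\Trd(A_{0+})\subset\pfra_F$. For a subspace $X$ of $A$ we put $X_t=X\cap A_t$. For a subgroup $U$ of $G$ and $t>0$ we put $U_t=U\cap(1+A_t)$. We define $X_{t+}$, and $U_{t+}$ for $t\ge0$, in the same way.

Let $E\supset F$ be a subfield of $A$. The order $\Afra$ is \emph{$E$-pure} if $E^\times\subset\Kfra(\Afra)$. In that case $zA_t=A_{t+\ord z}$ for $z\in E^\times$, and $E_t=\{z\in E\mid\ord z\ge t\}$.

\subsection{Simple strata}

Let $E=F[\beta]$ be a field different from $F$. For $f\in\End_F(E)$, put
\[
\nu(f)=\min_{y\in E^\times}\bigl(\ord f(y)-\ord y\bigr).
\]
The critical exponent of $\beta$ in $\End_F(E)$ \cite[(1.4.5)]{BK}, divided by $e(E/F)$, is
\begin{equation}\label{eq:k}
k(\beta)=\max\{\nu(\beta f-f\beta)\mid \nu(f-z)=0\text{ for all }z\in\ofra_E\}.
\end{equation}
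The condition on $f$ says that it lies in the order $\{\nu\ge0\}$ but not in $\ofra_E+\{\nu>0\}$. If $E\subset A$ and $\Afra$ is $E$-pure, the critical exponent relative to $\Afra$ is $k_0(\beta,\Afra)=e\,k(\beta)$ \cite[Proposition 2.25]{S1}. We put $r(\beta)=-k(\beta)$, so that $r(\beta)\le-\ord\beta$. For $\beta\in F$ we put $r(\beta)=\infty$.

Call $\beta\in A$ \emph{simple} for $\Afra$ if either $\beta=0$, or $F[\beta]$ is a field, $\Afra$ is $F[\beta]$-pure, $\ord\beta<0$ and $r(\beta)>0$. The second case says that $[\Afra,n,0,\beta]$ is a simple stratum, with $n=-e\ord\beta$. The element $0$ stands for the strata with $n=0$.

Let $\beta\notin F$ be simple, and let $r=r(\beta)$. If $r<-\ord\beta$, an \emph{approximation} of $\beta$ is a simple element $\gamma$ with $\beta-\gamma\in A_{-r}$ and $r(\gamma)>r$. This says that $[\Afra,n,er,\gamma]$ is a simple stratum equivalent to $[\Afra,n,er,\beta]$. If $r=-\ord\beta$, that is, if $\beta$ is minimal, its approximation is $\gamma=0$ by convention.

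\subsection{Simple characters}\label{ss:simple}

Let $\beta$ be simple, and let $B$ be the centralizer of $E=F[\beta]$ in $A$. The groups $H^1(\beta)\subset J^1(\beta)$, and the sets $\Cscr(\beta,t)$ of simple characters of $H^1(\beta)_{t+}$, are given by the following recursion \cite[\S3.3, Proposition 3.47]{S1}.

If $\beta\in F$, both groups equal $G_{0+}$. We have $\Cscr(0,t)=\{1\}$. If $\beta\in F^\times$ and $0\le t\le s=-\frac12\ord\beta$, then $\Cscr(\beta,t)$ consists of the restrictions to $G_{t+}$ of the characters of $G$ which equal $\psi_\beta$ on $G_{s+}$.

If $\beta\notin F$, let $\gamma$ be any approximation of $\beta$, and let $s=r(\beta)/2$. Then
\begin{equation}\label{eq:HJ}
H^1(\beta)=(1+B_{0+})\,H^1(\gamma)_{s+},\qquad J^1(\beta)=(1+B_{0+})\,J^1(\gamma)_{s}.
\end{equation}
For $0\le t\le s$, a character $\theta$ of $H^1(\beta)_{t+}$ belongs to $\Cscr(\beta,t)$ if and only if:
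\begin{enumerate}
\item[(a)] $\theta$ is normalized by $\Kfra(\Afra)\cap B^\times$;
\item[(b)] the restriction of $\theta$ to $1+B_{t+}$ extends to a character of $B^\times$;
\item[(c)] the restriction of $\theta$ to $H^1(\gamma)_{s+}$ lies in $\psi_{\beta-\gamma}\,\Cscr(\gamma,s)$.
\end{enumerate}

\subsection{Maximal simple types}\label{ss:types}

Suppose that $\Bfra=\Afra\cap B$ is a maximal order in $B\cong\M_{m'}(D')$, where $D'$ is a division algebra. Write $H^1=H^1(\beta)$ and $J^1=J^1(\beta)$, and put
\[
J=\Bfra^\times J^1,\qquad \hat J=\Kfra(\Bfra)J^1 .
\]
The groups $J^1$ and $J$ are normal in $\hat J$. We have $\hat J/J^1\cong\Kfra(\Bfra)/\U^1(\Bfra)$, $J/J^1\cong\GL_{m'}(k_{D'})$ and $\hat J/J\cong\Z$.

Let $\theta\in\Cscr(\beta,0)$. By \cite{S2}, there is a unique irreducible representation $\eta$ of $J^1$ containing $\theta$, and $(\dim\eta)^2=(J^1:H^1)$. There is a nonempty family of extensions of $\eta$ to $J$, called $\beta$-extensions; their definition will not matter. A \emph{maximal simple type over $(\beta,\theta)$} is a representation $\lambda=\kappa_\beta\otimes\tau$ of $J$, where $\kappa_\beta$ is a $\beta$-extension and $\tau$ is an irreducible cuspidal representation of $J/J^1$.

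The intertwining $\tilde J$ of $\lambda$ in $G$ is contained in $\hat J$, so it is the stabilizer of $\lambda$ in $\hat J$. A \emph{maximal extension} of $\lambda$ is an extension $\Lambda$ of $\lambda$ to $\tilde J$. The representations $\cInd_{\tilde J}^G\Lambda$ are exactly the irreducible supercuspidal representations of $G$. For these facts see \cite[\S5]{S3} and \cite[\S5]{SS}, and \cite{GSZ} when $\beta=0$.

The type is \emph{tame}, and $\cInd_{\tilde J}^G\Lambda$ is \emph{essentially tame}, if $F[\beta]$ is tame. This property depends only on the supercuspidal representation \cite[2.6--2.8]{BH}.

\section{Yu's construction}\label{sec:Yu}

\subsection{Generic characters and Yu data}

A \emph{tame twisted Levi subgroup} of $G$ is an $F$-subgroup $G'$ which becomes a split Levi subgroup over a tame field. Its enlarged building $\Bscr(G')$ is viewed as a subset of $\Bscr(G)$. For $x\in\Bscr(G')$, we write $[x]$ for the image in the reduced building, and $G'_{x,t}$, $\gfra'_{x,t}$ for the Moy--Prasad filtrations. These are obtained from the filtrations for $G$ by intersection. The sum $\nfra'$ of the root spaces outside $\gfra'$ is defined over $F$, and
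\begin{equation}\label{eq:split}
\gfra_{x,t}=\gfra'_{x,t}\oplus\nfra'_{x,t},\qquad\text{where }\nfra'_{x,t}=\nfra'\cap\gfra_{x,t};
\end{equation}
see \cite[\S1.9]{Ad} and \cite[\S4]{Yu}.

A character $\Phi$ of $G'$ has \emph{depth} $r>0$ if it is trivial on $G'_{x,r+}$ but not on $G'_{x,r}$. Let $G''\supsetneq G'$ be another tame twisted Levi subgroup. Then $\Phi$ is \emph{$G''$-generic of depth $r$} if, in addition, $\Phi(1+y)=\psi(X^*(y))$ for $y\in\gfra'_{x,r}$, where $X^*$ is a $G'$-invariant linear form on $\gfra'$ such that:
\begin{enumerate}
\item[(GE0)] $X^*(\gfra'_{x,r+})\subset\pfra_F$;
\item[(GE1)] $\ord X^*(H_\alpha)=-r$ for each root $\alpha$ of $G''$ which is not a root of $G'$.
\end{enumerate}
Here roots are taken with respect to a maximal torus of $G'$, and $H_\alpha=\mathrm d\check\alpha(1)$. This is the definition of \cite[\S\S8--9]{Yu}, amended as in \cite[Remark 4.1.3]{FKS}. Yu's further condition (GE2) is automatic by \cite[Lemma 8.1]{Yu}, because products of general linear groups have no torsion primes. We have written the Moy--Prasad isomorphism as $1+y\mapsto y$. The two maps agree, since they do so on root groups and on a maximal torus over a splitting field.

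A \emph{Yu datum} is a tuple $\Psi=(x,(G^i)_{i=0}^d,(r_i)_{i=0}^d,(\Phi_i)_{i=0}^d,\rho)$ satisfying the following conditions.
\begin{enumerate}
\item[(D1)] The groups $G^0\subsetneq\dots\subsetneq G^d=G$ are tame twisted Levi subgroups, each $Z(G^i)/Z(G)$ is anisotropic, and $x\in\Bscr(G^0)$.
\item[(D2)] We have $0=r_{-1}<r_0<\dots<r_{d-1}\le r_d$. For $d=0$ this means $0\le r_0$.
\item[(D3)] For $i<d$, the character $\Phi_i$ of $G^i$ is $G^{i+1}$-generic of depth $r_i$. The character $\Phi_d$ of $G$ has depth $r_d$ if $r_d>r_{d-1}$, and is trivial otherwise.
\item[(D4)] The representation $\rho$ of $G^0_{[x]}$ is irreducible and trivial on $G^0_{x,0+}$, and $\cInd_{G^0_{[x]}}^{G^0}\rho$ is irreducible and supercuspidal.
\end{enumerate}
Yu also asks that $x$ lie in the apartment of a tame maximal torus of $G^0$. Such a torus always exists \cite[\S2]{Yu}.

\subsection{Groups and representations}

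Put $s_i=r_i/2$, and define
\begin{align*}
K_+&=G^0_{x,0+}G^1_{x,s_0+}\cdots G^d_{x,s_{d-1}+},&
{}^\circ K&={}^\circ K^d(\Psi)=G^0_{x,0}\cdot{}^1K,\\
{}^1K&=G^0_{x,0+}G^1_{x,s_0}\cdots G^d_{x,s_{d-1}},&
K&=K^d(\Psi)=G^0_{[x]}\cdot{}^1K .
\end{align*}
Let $\nfra^i$ be the complement of $\gfra^i$ as in \eqref{eq:split}. For $i\ge1$ put $\mfra^i=\gfra^i\cap\nfra^{i-1}$, with the induced filtration. We use three features of the construction of $\rho_d(\Psi)$; see \cite[\S\S4, 11]{Yu}, \cite[\S3.4]{HM} or \cite[\S2]{Fi}.
\begin{enumerate}
\item[(Y1)] A character $\Phi_i$ of $G^i$ which is trivial on $G^i_{x,r_i+}$ determines a character $\hat\Phi_i$ of $K_+$. It equals $\Phi_i$ on $K_+\cap G^i$. Its value at an element $1+y+z$ of $K_+$, with $y\in\gfra^i_{x,s_i+}$ and $z\in\nfra^i_{x,s_i+}$, is $\Phi_i(1+y)$.
\item[(Y2)] We have $\rho_d(\Psi)=\kappa\otimes\rho$. Here $\rho$ is inflated through $K/{}^1K\cong G^0_{[x]}/G^0_{x,0+}$, and $\kappa$ is a representation of $K$ built only from the data in (D1)--(D3).
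\item[(Y3)] The group $K_+$ acts on $\kappa$ by the character $\hat\Phi_0\cdots\hat\Phi_d$. The space of $\kappa$ is the tensor product of Heisenberg representations attached to the symplectic spaces $\mfra^i_{x,s_{i-1}}/\mfra^i_{x,s_{i-1}+}$, so
\[
(\dim\kappa)^2=\prod_{i=1}^d(\mfra^i_{x,s_{i-1}}:\mfra^i_{x,s_{i-1}+}).
\]
\end{enumerate}
The representation of $G$ attached to $\Psi$ is $\cInd_K^G\rho_d(\Psi)$. We shall not need to know in advance that it is irreducible.

\section{Critical exponents and tame simple strata}\label{sec:strata}

Let $E\subset\bar F$ be tame. The $F$-embeddings $\sigma\colon E\to\bar F$ form an $\bar F$-basis of the space of $F$-linear maps $E\to\bar F$. So each $f\in\End_F(E)$ has a unique expansion $f=\sum_\sigma f_\sigma\sigma$ with $f_\sigma\in\bar F$. By uniqueness, the coefficient $f_1$ of the inclusion is fixed by $\Gal(\bar F/E)$, and so lies in $E$.

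\begin{lem}\label{lem:norm}
We have $\nu(f)=\min_\sigma\ord f_\sigma$.
\end{lem}

\begin{proof}
For $y\in E^\times$, let $\chi_\sigma(y)$ be the residue class of the unit $\sigma(y)/y$. The homomorphisms $\chi_\sigma$ are pairwise distinct. Indeed, the tame field $E$ is generated over $F$ by elements $y$ such that $y^j\in F^\times$ for some $j$ prime to $p$. For such $y$, the quotient $\sigma(y)/\sigma'(y)$ is a $j$-th root of unity, so it equals $1$ if $\chi_\sigma=\chi_{\sigma'}$.

Let $f\ne0$, and let $a$ be a coefficient of $f$ of least valuation. Then
\[
\frac{f(y)}{ay}=\sum_\sigma\frac{f_\sigma}{a}\cdot\frac{\sigma(y)}{y}
\]
is integral for every $y\in E^\times$. By Dedekind's lemma the $\chi_\sigma$ are linearly independent over the residue field of $\bar F$, so the sum is a unit for some $y$.
\end{proof}

\begin{prop}\label{prop:k}
If $E=F[\beta]$ is tame and different from $F$, then
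\[
k(\beta)=\max_{\sigma\ne1}\ord(\sigma\beta-\beta).
\]
\end{prop}

\begin{proof}
Let $\delta$ be the right-hand side. By Lemma \ref{lem:norm}, a map $f$ satisfies the condition in \eqref{eq:k} if and only if all $f_\sigma$ are integral and $f_\sigma$ is a unit for some $\sigma\ne1$. Since
\[
\beta f-f\beta=\sum_\sigma(\beta-\sigma\beta)f_\sigma\,\sigma ,
\]
the same lemma gives $\nu(\beta f-f\beta)\le\delta$ for such $f$. Equality holds when $f$ is the sum of the embeddings $\sigma$ with $\ord(\sigma\beta-\beta)\ge\delta$. This $f$ does map $E$ into $E$, because $\Gal(\bar F/E)$ permutes these embeddings.
\end{proof}

\begin{defn}\label{def:seq}
Let $E\supsetneq E'$ be tame fields. An element $c\in E$ is \emph{generic of depth $r$ for $E/E'$} if $\ord c\ge-r$ and
\[
\ord(\sigma c-c)=-r\qquad\text{for all }\sigma\in\Gal(\bar F/E')\setminus\Gal(\bar F/E).
\]
This forces $\ord c=-r$.

A \emph{generic sequence} $(E^i,r_i,c_i)_{i=0}^d$ consists of tame fields $E^0\supsetneq\dots\supsetneq E^d=F$, numbers $r_i$ satisfying (D2), and elements $c_i\in E^i$, such that:
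\begin{enumerate}
\item for $i<d$, the element $c_i$ is generic of depth $r_i$ for $E^i/E^{i+1}$;
\item $\ord c_d=-r_d$ if $r_d>r_{d-1}$, and $c_d=0$ otherwise.
\end{enumerate}
We put $\beta_i=c_i+\dots+c_d$, and call $\beta_0$ the \emph{sum} of the sequence.
\end{defn}

\begin{prop}\label{prop:sum}
For a generic sequence, we have $F[\beta_i]=E^i$ for all $i$, and $r(\beta_i)=r_i$ for $i<d$. If $E^0\subset A$ and $\Afra$ is $E^0$-pure, then every $\beta_i$ is simple for $\Afra$, and $\beta_{i+1}$ is an approximation of $\beta_i$ for $i<d$.
\end{prop}

\begin{proof}
The assertions on $\beta_d=c_d$ are clear, so let $i<d$. Put $\Gamma^j=\Gal(\bar F/E^j)$. An element $\sigma\in\Gamma\setminus\Gamma^i$ lies in $\Gamma^{j+1}\setminus\Gamma^j$ for one $j$ with $i\le j<d$. Then
\[
\sigma\beta_i-\beta_i=\sum_{l=i}^{j}(\sigma c_l-c_l).
\]
The last term has valuation $-r_j$ and the others have larger valuation, so $\ord(\sigma\beta_i-\beta_i)=-r_j$. Hence $F[\beta_i]=E^i$, and $r(\beta_i)=r_i>0$ by Proposition \ref{prop:k}.

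Also $\ord\beta_i=-r_d<0$, so $\beta_i$ is simple. If $r_i=r_d$, then $i=d-1$ and $\beta_{i+1}=0$, as required. Otherwise $\beta_{i+1}$ is an approximation because $c_i\in A_{-r_i}$ and $r(\beta_{i+1})>r_i$.
\end{proof}

\begin{prop}\label{prop:exist}
If $\beta$ is simple and $F[\beta]$ is tame, then $\beta$ is the sum of a generic sequence with $E^0=F[\beta]$.
\end{prop}

\begin{proof}
If $\beta\in F$, take $d=0$ and $c_0=\beta$. Otherwise let $-r_0>\dots>-r_{d-1}$ be the finite values of $\ord(\sigma\beta-\beta)$ for $\sigma\in\Gamma$. By Proposition \ref{prop:k}, $r_0=r(\beta)>0$. Let $\Gamma^0$ be the stabilizer of $\beta$, and put
\[
\Gamma^i=\{\sigma\in\Gamma\mid\ord(\sigma\beta-\beta)\ge-r_{i-1}\}\qquad(1\le i\le d).
\]
These are subgroups, by the ultrametric inequality. Their fixed fields form a tower $F[\beta]=E^0\supsetneq\dots\supsetneq E^d=F$.

By tameness there is $u_i\in\ofra_{E^0}$ with $\Tr_{E^0/E^i}(u_i)=1$. Put $\beta_i=\Tr_{E^0/E^i}(u_i\beta)\in E^i$. Then $\beta_0=\beta$, and $\beta-\beta_i=\sum_{\sigma\in\Gamma^i/\Gamma^0}\sigma(u_i)(\beta-\sigma\beta)$. Hence
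\begin{equation}\label{eq:approx}
\ord(\beta-\beta_i)\ge-r_{i-1}\qquad(0\le i\le d).
\end{equation}
If $\ord\beta_d<-r_{d-1}$, put $r_d=-\ord\beta_d$. Otherwise put $r_d=r_{d-1}$ and replace $\beta_d$ by $0$; this preserves \eqref{eq:approx}.

Put $c_d=\beta_d$, and $c_i=\beta_i-\beta_{i+1}$ for $i<d$. For $i<d$, \eqref{eq:approx} gives $\ord c_i\ge-r_i$. It also gives, for $\sigma\in\Gamma^{i+1}\setminus\Gamma^i$,
\[
\ord(\sigma c_i-c_i)=\ord(\sigma\beta_i-\beta_i)=\ord(\sigma\beta-\beta)=-r_i.\qedhere
\]
\end{proof}

\section{Twisted Levi subgroups and their buildings}\label{sec:Levi}

For an \'etale subalgebra $E$ of $A$, let $G_E$ be the unit group of its centralizer, viewed as an $F$-subgroup of $G$.

\begin{lem}\label{lem:Levi}
The map $E\mapsto G_E$ is an inclusion-reversing bijection from the tame subfields of $A$ to the tame twisted Levi subgroups $G'$ with $Z(G')/Z(G)$ anisotropic.
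\end{lem}

\begin{proof}
Over $\bar F$, the Levi subgroups are the groups of block diagonal matrices in some basis. They correspond bijectively to the \'etale subalgebras of $A\otimes\bar F$, the subalgebra being the Lie algebra of the center. By Galois descent, $E\mapsto G_E$ is a bijection from \'etale subalgebras of $A$ to twisted Levi subgroups.

The split rank of $Z(G_E)=\Res_{E/F}\mathbb G_m$ is the number of field factors of $E$. So $Z(G_E)/Z(G)$ is anisotropic exactly when $E$ is a field. Finally, $G_E$ becomes a split Levi subgroup exactly over the fields that split both $E$ and $A$, and $A$ has an unramified splitting field.
\end{proof}

We use the description of the building due to Broussous and Lemaire \cite[Part I, Appendix A, Theorem II.1.1]{BL}.
\begin{enumerate}
\item[(B1)] The reduced building of $G$ is the set of translation classes of $\ofra_D$-lattice functions $(\Lcal(u))_{u\in\R}$ in $D^m$. If $[x]$ is the class of $\Lcal$, then
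\[
\gfra_{x,t}=\{a\in A\mid a\Lcal(u)\subset\Lcal(u+t)\text{ for all }u\}.
\]
The ring $\gfra_{x,0}$ is a hereditary order with radical $\gfra_{x,0+}$. We have $G_{x,0}=\gfra_{x,0}^\times$, and $G_{x,t}=1+\gfra_{x,t}$ for $t>0$.
\item[(B2)] For a subfield $E$ of $A$, there is a unique affine $G_E$-equivariant map from the reduced building of $G_E$ to that of $G$. It is a bijection onto the fixed points of $E^\times$. The order attached to a point for $G_E$ is the intersection of the order for $G$ with the centralizer of $E$.
\end{enumerate}
For tame $E$, the inclusion $\Bscr(G_E)\subset\Bscr(G)$ induces the map in (B2), by uniqueness.

Let $(\Lcal_j)_{j\in\Z}$ be the lattice chain of a hereditary order $\Afra$. The lattice function $u\mapsto\Lcal_{\lceil eu\rceil}$ defines a point $x_\Afra$ of the reduced building. It is fixed by $\Kfra(\Afra)$, and (B1) gives
\begin{equation}\label{eq:filt}
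\gfra_{x,t}=A_t\qquad\text{if }[x]=x_\Afra .
\end{equation}
If $\Afra$ is maximal, its chain has period one, so $x_\Afra$ is the only point whose order is $\Afra$. If $\Afra$ is $E$-pure, then $x_\Afra$ lies in the reduced building of $G_E$, by (B2).

\begin{lem}\label{lem:point}
Let $E\subset A$ be tame, with centralizer $B$. Let $x\in\Bscr(G_E)$ and $\Afra=\gfra_{x,0}$, and suppose that $\Bfra=\Afra\cap B$ is maximal. Then $\Afra$ is $E$-pure, $[x]=x_\Afra$, and $(G_E)_{[x]}=\Kfra(\Bfra)$.
\end{lem}

\begin{proof}
Since $E^\times$ fixes $[x]$, it normalizes $\Afra$. So $[x]$ and $x_\Afra$ both lie in the reduced building of $G_E$, and both have the order $\Bfra$ there. As $\Bfra$ is maximal, only one point has this order. This gives both equalities.
\end{proof}

\section{Generic characters of $G$}\label{sec:generic}

In this section, $E\subset A$ is a tame field with centralizer $B$, the order $\Afra$ is $E$-pure, and $[x]=x_\Afra$. By \eqref{eq:filt}, the Moy--Prasad filtrations at $x$ are the filtrations of \S\ref{sec:Sech}, so we drop $x$ from the notation.

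Write $A=B\oplus\nfra$ as in \eqref{eq:split}. Over $\bar F$ this is the decomposition into diagonal and off-diagonal blocks, so $\Trd(B\nfra)=0$. For $c\in E^\times$, it follows that $\Trd(cB_t)=\Trd(cA_t)=\Trd(A_{t+\ord c})$. Hence
\begin{equation}\label{eq:dual}
\Trd(cB_t)\subset\pfra_F\ \text{ if }t>-\ord c,\qquad
\Trd(cB_t)\supset\ofra_F\ \text{ if }t\le-\ord c .
\end{equation}

\begin{lem}\label{lem:char}
A character $\Phi$ of $B^\times$ has depth $r>0$ if and only if $\Phi=\psi_c$ on $1+B_{r/2+}$ for some $c\in E$ with $\ord c=-r$.
\end{lem}

\begin{proof}
The condition is sufficient by \eqref{eq:dual}.

For the converse, let $\varpi$ be a uniformizer of $F$. If $y\in\Pfra^j$, then $\varpi^{-j}y^e\in\Afra$ is integral over $\ofra_F$, so the eigenvalues of $y$ have valuation at least $j/e$. Thus for $t\ge0$ and $y\in B_{t+}$, the roots of the reduced characteristic polynomial of $y$ over $E$ have valuation greater than $t$. Therefore
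\begin{equation}\label{eq:nrd}
\Trd_{B/E}(y)\in E_{t+},\qquad \Nrd_{B/E}(1+y)\equiv1+\Trd_{B/E}(y)\pmod{E_{2t+}}.
\end{equation}

Let $\Phi=\phi\circ\Nrd_{B/E}$ have depth $r$. By \eqref{eq:nrd} with $t=0$, the character $\phi$ is nontrivial on $1+E_{0+}$. Let $r'>0$ be its depth. Then $z\mapsto\phi(1+z)$ is a character of $E_{r'/2+}$, so it equals $z\mapsto\psi(\Tr_{E/F}(cz))$ for some $c\in E$. By tameness, $\psi\circ\Tr_{E/F}$ is trivial on $\pfra_E$ but not on $\ofra_E$, so $\ord c=-r'$.

Now \eqref{eq:nrd} with $t=r'/2$ shows that $\Phi=\psi_c$ on $1+B_{r'/2+}$, because $\Trd=\Tr_{E/F}\circ\Trd_{B/E}$ on $B$. By the first part, $\Phi$ has depth $r'$. So $r'=r$.
\end{proof}

\begin{prop}\label{prop:generic}
Let $F\subset E'\subsetneq E$ and $r>0$. A character $\Phi$ of $G_E$ is $G_{E'}$-generic of depth $r$ if and only if $\Phi=\psi_c$ on $1+B_{r/2+}$ for some $c$ which is generic of depth $r$ for $E/E'$.
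\end{prop}

\begin{proof}
The trace form is nondegenerate on $B$, so the invariant linear forms on $B$ are the $X_c^*\colon y\mapsto\Trd(cy)$ with $c\in E$. By \eqref{eq:dual}, condition (GE0) for $X_c^*$ says that $\ord c\ge-r$.

Diagonalize a maximal torus of $G_E$ over $\bar F$. Then $c$ has diagonal entries $\sigma_1c,\dots,\sigma_Nc$, where the list $(\sigma_a)$ contains every embedding of $E$. For the root $\alpha$ in position $(a,b)$ we have $X_c^*(H_\alpha)=\sigma_ac-\sigma_bc$. This root belongs to $G_{E'}$ but not to $G_E$ exactly when $\sigma_a$ and $\sigma_b$ are distinct and agree on $E'$. Hence $X_c^*$ satisfies (GE0) and (GE1) if and only if $c$ is generic of depth $r$ for $E/E'$.

With Lemma \ref{lem:char}, this proves that the condition is sufficient. Conversely, let $\Phi$ be generic, so that $\Phi=\psi_{c'}$ on $1+B_r$ with $c'$ generic. Choose $c$ as in Lemma \ref{lem:char}. Then $\psi_{c-c'}$ is trivial on $1+B_r$, so $\ord(c-c')>-r$ by \eqref{eq:dual}. Thus $c$ is generic too.
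\end{proof}

\section{Two lemmas on the depth-zero part}\label{sec:zero}

The next lemma is a case of results of Moy and Prasad \cite[\S6]{MP}. We prove the necessity directly.

\begin{lem}\label{lem:zero}
Let $E\subset A$ be tame, with centralizer $B$. Put $G^0=G_E$, let $x\in\Bscr(G^0)$, and put $\Bfra=\gfra^0_{x,0}$. An irreducible representation $\rho$ of $G^0_{[x]}/\U^1(\Bfra)$ satisfies \textup{(D4)} if and only if $\Bfra$ is maximal and $\rho$ contains an irreducible cuspidal representation of $\Bfra^\times/\U^1(\Bfra)$.
\end{lem}

\begin{proof}
Sufficiency is the construction of supercuspidal representations of depth zero \cite[Proposition 6.6]{MP}.

Assume (D4). Identify $B$ with $\M_{m'}(D')$ so that $\Bfra$ consists of the integral matrices which are block upper triangular modulo $\pfra_{D'}$. Let $R$ be the unipotent radical of a proper standard parabolic subgroup of $B^\times$. It is a union of compact subgroups, and $\Bfra^\times\subset G^0_{[x]}\subset\Kfra(\Bfra)$. So $R\cap G^0_{[x]}=R\cap\Bfra^\times$.

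Suppose that this compact group fixes a vector $v\ne0$ of $\rho$. Every function $f$ in $\cInd_{G^0_{[x]}}^{G^0}\rho$ has compact support on $R$, so $f\mapsto\int_Rf(u)\,du$ is a well-defined $R$-invariant linear map. It is nonzero on the function supported on $G^0_{[x]}$ with $f(1)=v$. Thus a proper Jacquet module is nonzero, which contradicts supercuspidality.

So no $R\cap\Bfra^\times$ fixes a nonzero vector. If $\Bfra$ were not maximal, the group $R$ with the same blocks as $\Bfra$ would have $R\cap\Bfra^\times\subset\U^1(\Bfra)$, which acts trivially. Hence $\Bfra$ is maximal. The groups $R\cap\Bfra^\times$ then reduce to the unipotent radicals of the proper standard parabolic subgroups of $\GL_{m'}(k_{D'})$. So every constituent of $\rho|_{\Bfra^\times}$ is cuspidal.
\end{proof}

We also need Clifford theory. For finite groups, the following lemma is \cite[6.11, 6.17, 11.22]{Is}. Our case reduces to that one, since an irreducible representation of $Q$ factors through a finite quotient after a twist by an unramified character of $G$.

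\begin{lem}\label{lem:Cliff}
Let $Q\subset G$ be an open subgroup which is compact modulo the center. Let $U$ be a compact open normal subgroup of $Q$, and let $\mu$ be an irreducible representation of $U$.
\begin{enumerate}
\item If $\mu$ extends to a representation $\kappa$ of $Q$, then $\rho\mapsto\kappa\otimes\rho$ is a bijection from the irreducible representations of $Q/U$ to those of $Q$ containing $\mu$.
\item If $Q/U$ is cyclic, the irreducible representations of $Q$ containing $\mu$ are exactly those induced from an extension of $\mu$ to its stabilizer in $Q$.
\end{enumerate}
\end{lem}

\section{Simple characters as products of generic characters}\label{sec:factor}

Fix a generic sequence $(E^i,r_i,c_i)_{i=0}^d$ with $E^0\subset A$, and let $\beta$ be its sum. Let $B^i$ be the centralizer of $E^i$, and put $G^i=G_{E^i}$ and $s_i=r_i/2$. Fix an $E^0$-pure order $\Afra$ such that $\Bfra=\Afra\cap B^0$ is maximal, and a point $x\in\Bscr(G^0)$ with $[x]=x_\Afra$.

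Then $\beta$ is simple by Proposition \ref{prop:sum}. Condition (D1) holds by Lemma \ref{lem:Levi}, and (D2) holds by definition. So the groups of both constructions are defined. Put
\[
U^{(i)}=G^i_{s_{i-1}+},\qquad H^{(i)}=U^{(i)}U^{(i+1)}\cdots U^{(d)}\qquad(0\le i\le d).
\]

\begin{prop}\label{prop:groups}
We have $H^1(\beta_i)_{s_{i-1}+}=H^{(i)}$ for all $i$. Moreover,
\[
H^1=K_+,\qquad J^1={}^1K,\qquad J={}^\circ K,\qquad \hat J=K .
\]
\end{prop}

\begin{proof}
We show by descending induction that
\[
H^1(\beta_i)=G^i_{0+}G^{i+1}_{s_i+}\cdots G^d_{s_{d-1}+},\qquad
J^1(\beta_i)=G^i_{0+}G^{i+1}_{s_i}\cdots G^d_{s_{d-1}} .
\]
This is the definition when $i=d$. For $i<d$, Proposition \ref{prop:sum} lets us apply \eqref{eq:HJ} to $\beta_i$, with $\gamma=\beta_{i+1}$ and $s=s_i$. In the products for $\beta_{i+1}$, all factors but the first lie in $G_{s_i+}$. So intersecting with $G_{s_i+}$ or $G_{s_i}$ affects only the first factor. This proves the induction step and the formula for $H^{(i)}$.

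The four equalities follow from the case $i=0$, since $G^0_{x,0}=\Bfra^\times$, and $G^0_{[x]}=\Kfra(\Bfra)$ by Lemma \ref{lem:point}.
\end{proof}

\begin{defn}
A character $\Phi_i$ of $G^i$ is \emph{adapted} if it equals $\psi_{c_i}$ on $G^i_{s_i+}$. If $i=d$ and $c_d=0$, we require that $\Phi_d=1$.
\end{defn}

Adapted characters satisfy (D3), by Lemma \ref{lem:char} and Proposition \ref{prop:generic}.

\begin{prop}\label{prop:factor}
The set $\Cscr(\beta,0)$ is the set of products $\hat\Phi_0\cdots\hat\Phi_d$ in which every $\Phi_i$ is adapted.
\end{prop}

\begin{proof}
Let $\Phi_j$ be adapted. Since $\Trd(c_j\nfra^j)=0$, property (Y1) gives
\begin{equation}\label{eq:hat}
\hat\Phi_j=\Phi_j\ \text{ on }U^{(l)}\text{ for }l\le j,\qquad
\hat\Phi_j=\psi_{c_j}\ \text{ on }H^{(j+1)}\text{ if }j<d.
\end{equation}
Let $i\le j$. An element of $\Kfra(\Afra)\cap G^i$ normalizes $U^{(l)}$ for $l\ge i$, lies in $G^j$, and commutes with $c_j$. So \eqref{eq:hat} shows that $\hat\Phi_j|_{H^{(i)}}$ satisfies conditions (a) and (b) of \S\ref{ss:simple}, for $\beta_i$ and $t=s_{i-1}$.

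We prove by descending induction that $\Cscr(\beta_i,s_{i-1})$ consists of the restrictions to $H^{(i)}$ of the products $\hat\Phi_i\cdots\hat\Phi_d$, with $\Phi_i,\dots,\Phi_d$ adapted. For $i=d$ this is the definition.

Let $i<d$, and let $\theta$ be a character of $H^{(i)}$. By the induction hypothesis, $\theta$ satisfies (c) if and only if
\[
\theta=\xi\,\hat\Phi_{i+1}\cdots\hat\Phi_d ,
\]
where $\Phi_{i+1},\dots,\Phi_d$ are adapted and $\xi$ is a character of $H^{(i)}$ equal to $\psi_{c_i}$ on $H^{(i+1)}$. Taking $\xi=\hat\Phi_i$, we see that each of our products satisfies (a), (b) and (c).

Conversely, let $\theta$ be simple, and write it as above. Then $\xi$ satisfies (b), because $\theta$ and the $\hat\Phi_j$ do. So $\xi$ agrees on $U^{(i)}$ with a character $\Phi_i$ of $G^i$. This character is adapted, because $G^i_{s_i+}\subset U^{(i)}\cap H^{(i+1)}$. By \eqref{eq:hat}, $\xi=\hat\Phi_i$ on $U^{(i)}H^{(i+1)}=H^{(i)}$.
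\end{proof}

\section{Passing between S\'echerre data and Yu data}\label{sec:types}

\subsection{The common step}

Keep the setting of \S\ref{sec:factor}, and fix adapted characters $\Phi_0,\dots,\Phi_d$. They determine the simple character $\theta=\hat\Phi_0\cdots\hat\Phi_d$, the representation $\eta$ of $J^1$ from \S\ref{ss:types}, and Yu's representation $\kappa$ of $K$.

\begin{lem}\label{lem:Heis}
We have $\kappa|_{J^1}\cong\eta$.
\end{lem}

\begin{proof}
By (Y3), $H^1$ acts on $\kappa$ by $\theta$, so $\kappa|_{J^1}$ is a multiple of $\eta$. It remains to compare dimensions.

Each of the lattices $B^0_{0+},B^1_{s_0},\dots,B^d_{s_{d-1}}$ is stable under multiplication by the preceding ones. So the identity $1+a+b=(1+a)(1+(1+a)^{-1}b)$ turns the product formula for $J^1$ into a sum, and likewise for $H^1$. By \eqref{eq:split}, we have $B^i_t=B^{i-1}_t\oplus\mfra^i_t$. Hence
\[
J^1=1+\Bigl(B^0_{0+}\oplus\bigoplus_{i=1}^d\mfra^i_{s_{i-1}}\Bigr),\qquad
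H^1=1+\Bigl(B^0_{0+}\oplus\bigoplus_{i=1}^d\mfra^i_{s_{i-1}+}\Bigr).
\]
An additive Haar measure on $A$ restricts to a Haar measure on $\Afra^\times$. So $(J^1:H^1)$ is the index of these two lattices, which is $(\dim\kappa)^2$ by (Y3). Thus $\dim\kappa=\dim\eta$.
\end{proof}

\begin{prop}\label{prop:types}
The following two families of representations of $K=\hat J$ are the same up to isomorphism:
\begin{enumerate}
\item the $\cInd_{\tilde J}^K\Lambda$, where $(\tilde J,\Lambda)$ is a maximal extension of a maximal simple type over $(\beta,\theta)$;
\item the $\rho_d(\Psi)$, where $\Psi=(x,(G^i),(r_i),(\Phi_i),\rho)$ and $\rho$ satisfies \textup{(D4)}.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas \ref{lem:Heis} and \ref{lem:Cliff}(1), each $\beta$-extension is the twist of $\kappa|_J$ by a character of $J/J^1\cong\GL_{m'}(k_{D'})$. As $p$ is odd, this character factors through the determinant, so twisting by it preserves cuspidality. Hence the maximal simple types over $(\beta,\theta)$ are exactly the representations
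\begin{equation}\label{eq:types}
\kappa|_J\otimes\tau,\qquad \tau\text{ an irreducible cuspidal representation of }J/J^1 .
\end{equation}

By Lemma \ref{lem:Cliff}(2) with $U=J$, the first family consists of the irreducible representations of $K$ which contain one of these types. By Lemma \ref{lem:Cliff}(1) with $U=J^1$, applied to $Q=K$ and to $Q=J$, these are the $\kappa\otimes\rho$, where $\rho$ is an irreducible representation of $K/J^1$ containing a cuspidal $\tau$. By Lemma \ref{lem:zero} and (Y2), this is the second family.
\end{proof}

\subsection{From a S\'echerre datum to a Yu datum}

\begin{proof}[Proof of Theorem \ref{main1}]
The type $\lambda$ is defined by an order $\Afra$, a simple element $\beta$ with $F[\beta]$ tame, and a character $\theta\in\Cscr(\beta,0)$. By Proposition \ref{prop:exist}, $\beta$ is the sum of a generic sequence with $E^0=F[\beta]$. By (B2) there is $x\in\Bscr(G_{E^0})$ with $[x]=x_\Afra$. So we are in the setting of \S\ref{sec:factor}.

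By Proposition \ref{prop:factor}, $\theta=\hat\Phi_0\cdots\hat\Phi_d$ for some adapted characters $\Phi_i$. Proposition \ref{prop:types} gives a Yu datum $\Psi=(x,(G^i),(r_i),(\Phi_i),\rho)$ with $\rho_d(\Psi)\cong\cInd_{\tilde J}^K\Lambda$. By Proposition \ref{prop:groups}, $J={}^\circ K$ and $\tilde J\subset\hat J=K$.
\end{proof}

\subsection{From a Yu datum to a S\'echerre datum}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{lem:Levi}, $G^i=G_{E^i}$ for tame subfields $E^0\supsetneq\dots\supsetneq E^d=F$ of $A$. By Lemma \ref{lem:zero}, the order $\gfra^0_{x,0}$ is maximal. By Lemma \ref{lem:point}, the order $\Afra=\gfra_{x,0}$ is $E^0$-pure and $[x]=x_\Afra$.

For $i<d$, choose $c_i$ by applying Proposition \ref{prop:generic} to $\Phi_i$. If $r_d>r_{d-1}$, choose $c_d$ by applying Lemma \ref{lem:char} to $\Phi_d$; otherwise put $c_d=0$. This gives a generic sequence for which the $\Phi_i$ are adapted, so we are again in the setting of \S\ref{sec:factor}. Its sum $\beta$ generates the tame field $E^0$, by Proposition \ref{prop:sum}. Propositions \ref{prop:groups} and \ref{prop:types} now give \eqref{eq:main}.
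\end{proof}

\begin{proof}[Proof of Corollary \ref{main3} and Theorem \ref{main4}]
The relations \eqref{eq:main} and transitivity of induction give $\cInd_K^G\rho_d(\Psi)\cong\cInd_{\tilde J}^G\Lambda$. This proves the corollary.

If $D=F$, then $B^0$ is a matrix algebra over $E^0$, so $K=(E^0)^\times J$. The group $(E^0)^\times$ acts trivially on $J/J^1$. It also stabilizes $\kappa|_J$, since $\kappa$ is a representation of $K$. So it stabilizes every type \eqref{eq:types}, and $\tilde J=K$.
\end{proof}

\begin{rem}
Our condition (D4) is Yu's. The definition in \cite[\S3.3]{MY} also asks that $\rho$ be nontrivial on $G^0_x=\Bfra^\times$. This only narrows the hypothesis of Theorem \ref{main2}.

In Theorem \ref{main1}, suppose that our $\rho$ is trivial on $\Bfra^\times$. If $\beta\ne0$, choose a character $\chi$ of $G^0$ which is trivial on $\U^1(\Bfra)$ but not on $\Bfra^\times$; it exists because $p$ is odd. Replacing $(\Phi_0,\rho)$ by $(\Phi_0\chi^{-1},\rho\otimes\chi)$ leaves $\rho_d(\Psi)$ unchanged and meets the extra condition. If $\beta=0$, cuspidality forces $m=1$, and $\pi$ is an unramified character of $D^\times$. Every Yu datum for such a $\pi$ has $\rho=\pi$, so the extra condition must be omitted in this case.
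\end{rem}

\section{A remark on the wild case}

Proposition \ref{prop:k} fails without tameness. Over $F=\mathbb Q_p$, the element $\beta=p^{-1/p}$ is minimal, so $k(\beta)=-1/p$. But $\ord(\sigma\beta-\beta)=-1/p+1/(p-1)$ whenever $\sigma\beta\ne\beta$. The proof breaks down at its first step: all the characters $\chi_\sigma$ of Lemma \ref{lem:norm} are trivial for this field.

\end{document}
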